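\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amsfonts,amssymb}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{Remark}[Theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\CO}{\mathcal{C}_\Omega}
\newcommand{\crit}{2^*_\alpha}
\newcommand{\dv}{\operatorname{div}}

\begin{document}

\title[A short proof of compactness]{Critical equations with the fractional Laplacian:\\ a short proof of compactness and an application}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the problem
\[
(-\Delta)^{\alpha}u=|u|^{\crit-2-\varepsilon}u+\lambda u\ \text{ in }\Omega,\qquad u=0\ \text{ on }\partial\Omega,
\]
for the spectral fractional Laplacian in a smooth bounded domain $\Omega\subset\R^N$, with $0<\alpha<1$, $\lambda>0$ and $0\le\varepsilon<\crit-2$. Yan, Yang and Yu, and Choi and Seok, proved that bounded sequences of solutions are relatively compact in the energy space when $N>6\alpha$. We give a short proof which uses no decomposition into bubbles. It estimates the size of a single superlevel set of the solution, and yields a uniform $L^\infty$ bound. The existence of infinitely many solutions for $\varepsilon=0$ follows.
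\end{abstract}

\subjclass[2020]{35R11, 35B33, 35B45}
\keywords{Fractional Laplacian, critical exponent, compactness, a priori bound, infinitely many solutions}

\maketitle

\section{Introduction}

The subject of this paper is the problem
\begin{equation}\label{eq:main}
\begin{cases}
(-\Delta)^{\alpha}u=|u|^{\crit-2-\varepsilon}u+\lambda u&\text{in }\Omega,\\
u=0&\text{on }\partial\Omega.
\end{cases}
\end{equation}
Here $\Omega\subset\R^N$ is a smooth bounded domain, $0<\alpha<1$, $N>2\alpha$, $\crit=\frac{2N}{N-2\alpha}$, $\lambda>0$ and $0\le\varepsilon<\crit-2$.

The operator is the spectral one. Let $(\varphi_k)$ be an orthonormal basis of $L^2(\Omega)$ made of Dirichlet eigenfunctions of $-\Delta$, with eigenvalues $\lambda_1\le\lambda_2\le\cdots$. Writing $u_k=\int_\Omega u\varphi_k$, we set
\[
H=\Big\{u\in L^2(\Omega):\ \|u\|_H^2=\sum_k\lambda_k^\alpha u_k^2<\infty\Big\},
\qquad (-\Delta)^\alpha u=\sum_k\lambda_k^\alpha u_k\varphi_k .
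\]
Solutions are weak solutions in $H$, and they may change sign.

For $\alpha=1$ and $\varepsilon=0$, \eqref{eq:main} is the problem of Br\'ezis and Nirenberg \cite{BN}. Its functional fails the Palais--Smale condition, and Struwe \cite{St} described this failure by decomposing Palais--Smale sequences into bubbles. Devillanova and Solimini \cite{DS} discovered that, for $N\ge7$, solutions of the critical and subcritical problems with bounded energy are uniformly bounded. They deduced that the critical problem has infinitely many solutions. Their method was later adapted to other operators, for instance in \cite{CPY,BBD}. For polyharmonic equations, Carletti and Premoselli \cite{CP} recently obtained such bounds from a pointwise description of the whole family of bubbles.

For $0<\alpha<1$, positive solutions of \eqref{eq:main} were found in \cite{T,BCPS}. These works rely on the extension method of \cite{CS,CT,ST,BCPa,CDDS}. Let $\CO=\Omega\times(0,\infty)$ and $\partial_L\CO=\partial\Omega\times(0,\infty)$. Let $H^1_{0,L}(\CO)$ be the energy space of functions vanishing on $\partial_L\CO$, with norm $(\int_{\CO}y^{1-2\alpha}|\nabla v|^2)^{1/2}$. Up to a positive constant in front of $(-\Delta)^\alpha$, problem \eqref{eq:main} is equivalent to
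\begin{equation}\label{eq:ext}
\begin{cases}
\dv(y^{1-2\alpha}\nabla v)=0&\text{in }\CO,\\
v=0&\text{on }\partial_L\CO,\\
-y^{1-2\alpha}\partial_yv=|v|^{\crit-2-\varepsilon}v+\lambda v&\text{on }\Omega\times\{0\}.
\end{cases}
\end{equation}

Our purpose is to give a short proof of the following theorem. Its compactness assertion is due to Yan, Yang and Yu \cite[Theorem 1.1]{YYY} and to Choi and Seok \cite{ChS}.

\begin{Theorem}\label{thm:1}
Let $N>6\alpha$, $\lambda>0$ and $\varepsilon_n\in[0,\crit-2)$. If $u_n$ solves \eqref{eq:main} with $\varepsilon=\varepsilon_n$ and $(u_n)$ is bounded in $H$, then $(u_n)$ is bounded in $L^\infty(\Omega)$ and a subsequence converges strongly in $H$. Likewise, if $v_n$ solves \eqref{eq:ext} with $\varepsilon=\varepsilon_n$ and $(v_n)$ is bounded in $H^1_{0,L}(\CO)$, then a subsequence converges strongly in $H^1_{0,L}(\CO)$.
\end{Theorem}

One has to pass to a subsequence, since $(-1)^nu_n$ is also a solution. We also recover the application given in \cite{YYY,ChS}.

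\begin{Theorem}\label{thm:2}
Let $N>6\alpha$ and $\lambda>0$. Then \eqref{eq:main} has infinitely many solutions for $\varepsilon=0$.
\end{Theorem}

Both results come from one a priori bound. Put
\[
q=\crit-1=\frac{N+2\alpha}{N-2\alpha},\qquad\text{so that}\qquad N>6\alpha\iff q<2 .
\]
Fix $\lambda,\Lambda>0$ and consider the problem
\begin{equation}\label{eq:f}
(-\Delta)^\alpha u=f(u),\qquad u\in H,
\end{equation}
where $f$ is locally Lipschitz, $f(0)=0$, and, with $F(t)=\int_0^tf$,
\begin{equation}\label{eq:hyp}
|f(t)|\le\Lambda(1+|t|^q),\qquad NF(t)-\frac{N-2\alpha}{2}\,tf(t)\ge\alpha\lambda t^2\qquad(t\in\R).
\end{equation}

\begin{Theorem}\label{thm:3}
Let $N>6\alpha$ and $M>0$. There is $C=C(N,\alpha,\Omega,\lambda,\Lambda,M)$ such that, for every $f$ as above, every solution of \eqref{eq:f} with $\|u\|_H\le M$ satisfies $\|u\|_{L^\infty(\Omega)}\le C$.
\end{Theorem}

The proofs in \cite{YYY,ChS}, like the one in \cite{DS}, are built around the most slowly concentrating bubble. They need a global compactness theorem, the decay of entire solutions, a bootstrap in a family of norms with two exponents, estimates of averages, and a Moser iteration. None of these is used here. Instead, we fix a suitable level $K$ and define a length $r$ by
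\[
E=\{|u|>K\},\qquad r^{N-2\alpha}=\int_E|u|^q\,dx .
\]
An elementary potential estimate shows that $E$ is covered by a bounded number of balls of radius $Cr$, and that the extension of $u$ is bounded by $K$ on an annulus around each of them. The Pohozaev identity then gives $\int_Eu^2\le Cr^{N-2\alpha}$. Since $q<2$, H\"older's inequality turns this into
\[
r^{N-2\alpha}\le Cr^{N-2\alpha}\,r^{\alpha(2-q)} .
\]
So $r$ cannot be both small and positive, and the bound follows.

Several ingredients are borrowed. The use of a local Pohozaev identity on a ``safe'' annulus, with the centre of dilation moved outside $\Omega$ near the boundary, comes from \cite{DS}, and for \eqref{eq:ext} from \cite{YYY,ChS}. We split Riesz potentials as Hedberg \cite{He} does. The selection of points in Lemma~\ref{lem:mass} is a doubling argument of the kind used in \cite{PQS}. For Theorem~\ref{thm:2} we truncate the nonlinearity, in the spirit of \cite{LZ}. What appears to be new is the choice of the scale $r$, together with the resulting inequality for $r$, which removes the need to identify any bubble.

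Section~2 contains the potential estimates and the choice of $K$. We cover $E$ in Section~3 and treat the safe regions in Section~4. The three theorems are proved in Section~5. The Appendix proves the standard regularity of individual solutions.

We write $X=(x,y)\in\R^{N+1}$. The ball of radius $\rho$ centred at $a$ in $\R^N$ is $B_\rho(a)$, and the one centred at $(a,0)$ in $\R^{N+1}$ is $\cB_\rho(a)$. Functions on $\Omega$ are extended by zero, $\|\cdot\|_p$ is the norm of $L^p(\Omega)$, and $\nu$ is the outward unit normal of $\partial\Omega$.

\section{Preliminaries}

We use the following classical facts. The embedding $H\subset L^p(\Omega)$ is continuous for $p=\crit$ and compact for $1\le p<\crit$. Convolution with $|x|^{2\alpha-N}$ maps $L^\sigma(\R^N)$ to $L^\tau(\R^N)$ if $1<\sigma<\tau<\infty$ and $\frac1\sigma=\frac1\tau+\frac{2\alpha}N$ (the Hardy--Littlewood--Sobolev inequality). The Dirichlet heat kernel $\Theta_t$ of $\Omega$ is symmetric and satisfies
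\begin{equation}\label{eq:heat}
0\le\Theta_t(x,\xi)\le(4\pi t)^{-N/2}e^{-|x-\xi|^2/4t}.
\end{equation}

We also use the basic properties of the extension; see \cite{ST,BCPa,CDDS}. The function
\[
\psi(y)=\frac1{\Gamma(\alpha)}\int_0^\infty e^{-t-y^2/4t}\,t^{\alpha-1}\,dt
\]
satisfies $(y^{1-2\alpha}\psi')'=y^{1-2\alpha}\psi$, $\psi(0)=1$, and $-y^{1-2\alpha}\psi'(y)\to\kappa$ as $y\to0^+$, where $\kappa=\kappa(\alpha)>0$. The extension of $u\in H$ is
\[
v(x,y)=\sum_ku_k\varphi_k(x)\psi\big(\sqrt{\lambda_k}\,y\big).
\]
It is the unique solution in $H^1_{0,L}(\CO)$ of $\dv(y^{1-2\alpha}\nabla v)=0$ with trace $u$. Every $w\in H^1_{0,L}(\CO)$ has its trace in $H$, and
\begin{equation}\label{eq:weak}
\int_{\CO}y^{1-2\alpha}\nabla v\cdot\nabla w\,dX=\kappa\,\langle u,w(\cdot,0)\rangle_H .
\end{equation}
In particular, $\|v\|^2_{H^1_{0,L}(\CO)}=\kappa\|u\|_H^2$.

For a constant $c_0=c_0(N,\alpha,\Lambda)>0$ fixed by the next lemma, define
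\[
\cP h(X)=c_0\int_\Omega\frac{h(\xi)}{|X-(\xi,0)|^{N-2\alpha}}\,d\xi,\qquad \cP h(x)=\cP h(x,0).
\]

\begin{Lemma}\label{lem:pot}
Let $u$ solve \eqref{eq:f} and let $v$ be its extension. For every $y\ge0$ and almost every $x\in\Omega$,
\begin{equation}\label{eq:pot}
|v(x,y)|\le\cP(1+|u|^q)(x,y).
\end{equation}
\end{Lemma}

\begin{proof}
We use the formula of Stinga and Torrea \cite{ST},
\begin{equation}\label{eq:rep}
v(x,y)=\frac1{\Gamma(\alpha)}\int_0^\infty\!\!\int_\Omega e^{-y^2/4t}\,\Theta_t(x,\xi)f(u(\xi))\,t^{\alpha-1}\,d\xi\,dt .
\end{equation}
We have $\int_0^\infty t^{\alpha-1-N/2}e^{-d^2/4t}\,dt=Cd^{2\alpha-N}$ for $d>0$. So by \eqref{eq:heat} and \eqref{eq:hyp}, the right side of \eqref{eq:rep}, with $|f(u)|$ in place of $f(u)$, is at most $\cP(1+|u|^q)$ for a suitable $c_0$. This bound belongs to $L^{\crit}(\Omega)$ for each $y$, because $|u|^q\in L^{2N/(N+2\alpha)}(\Omega)$. By Fubini's theorem, the $k$-th Fourier coefficient of the right side of \eqref{eq:rep} is
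\[
\lambda_k^{-\alpha}\psi\big(\sqrt{\lambda_k}\,y\big)\int_\Omega f(u)\varphi_k\,dx=\psi\big(\sqrt{\lambda_k}\,y\big)u_k .
\]
This proves \eqref{eq:rep}, and hence \eqref{eq:pot}.
\end{proof}

\begin{Lemma}\label{lem:hed}
There is $c_1=c_1(N,\alpha,\Lambda)$ such that, for every $0\le w\in L^\infty(\Omega)$,
\[
\cP(w^q)\le c_1\|w\|_{\crit}^{q-1}\|w\|_\infty\quad\text{in }\R^{N+1}.
\]
\end{Lemma}

\begin{proof}
Assume $w\not\equiv0$. Split the integral at $|x-\xi|=\tau$. On the outer part, use H\"older's inequality with exponents $\crit/q$ and $\crit$. This gives
\[
\cP(w^q)\le C\tau^{2\alpha}\|w\|_\infty^q+C\tau^{-\frac{N-2\alpha}2}\|w\|_{\crit}^q .
\]
Now take $\tau^{\frac{N-2\alpha}2}=\|w\|_{\crit}/\|w\|_\infty$.
\end{proof}

The next lemma is purely qualitative. It is proved in the Appendix.

\begin{Lemma}\label{lem:reg}
{\rm(i)} If $0\le w\in L^{\crit}(\Omega)$ and $w\le\cP(1+w^q)$ a.e.\ in $\Omega$, then $w\in L^\infty(\Omega)$.

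{\rm(ii)} Every solution of \eqref{eq:f} belongs to $L^\infty(\Omega)\cap H^1_0(\Omega)$.
\end{Lemma}

From now on, $v$ and $u=v(\cdot,0)$ are defined at every point by \eqref{eq:rep}. They are then bounded, and \eqref{eq:pot} holds at every point of $\Omega\times[0,\infty)$.

\begin{Proposition}\label{prop:K}
Let $u_n$ solve \eqref{eq:f} with nonlinearities $f_n$ satisfying \eqref{eq:hyp}, let $\|u_n\|_H\le M$, and let $v_n$ be the extensions. After passing to a subsequence, there is $K\ge1$ with the following property. Define $E_n$ and $r_n\ge0$ by
\begin{equation}\label{eq:r}
E_n=\{x\in\Omega:|u_n(x)|>K\},\qquad r_n^{N-2\alpha}=\int_{E_n}|u_n|^q\,dx .
\end{equation}
Then $r_n\to0$, and for all large $n$,
\begin{equation}\label{eq:K}
|v_n|\le\frac K4+\cP\big(|u_n|^q\chi_{E_n}\big)\quad\text{in }\Omega\times[0,\infty).
\end{equation}
\end{Proposition}

\begin{proof}
We may assume that $u_n\to u$ in $L^q(\Omega)$, where $u\in H$. Since $\cP$ is bounded on $L^1(\Omega)$, \eqref{eq:pot} with $y=0$ passes to the limit and gives $|u|\le\cP(1+|u|^q)$. Thus $u$ is bounded, by Lemma~\ref{lem:reg}(i).

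Put $K_0=\|u\|_\infty+1$ and $D_n=\{|u_n|>K_0\}$, so that $|D_n|\to0$. Choose $K\ge K_0$ with $(1+K_0^q)\sup\cP1\le K/8$. We have
\[
1+|u_n|^q\le1+K_0^q+K^q\chi_{D_n}+|u_n|^q\chi_{E_n},
\]
and $\cP\chi_{D_n}\le c_1|D_n|^{2\alpha/N}\to0$ by Lemma~\ref{lem:hed}. So \eqref{eq:K} follows from \eqref{eq:pot}. Finally, $E_n\subset D_n$ gives $r_n^{N-2\alpha}\le\|u_n\|_{\crit}^q|D_n|^{1/\crit}\to0$.
\end{proof}

\section{Integral estimates}

In this section and the next, we take the subsequence of Proposition~\ref{prop:K}, fix a large $n$ with $r_n>0$, and drop the index $n$. No constant depends on $n$. Set
\[
\rho_j=\big(2^{2-j}c_0\big)^{\frac1{N-2\alpha}}r\quad(j\ge0),\qquad R=\sum_{j=0}^\infty\rho_j .
\]
Thus $R$ is a fixed multiple of $r$, and
\begin{equation}\label{eq:rho}
c_0(r/\rho_j)^{N-2\alpha}=2^{j-2},\qquad c_0(r/R)^{N-2\alpha}\le\tfrac14 .
\end{equation}
The aim of this section is the following covering property.

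\begin{Proposition}\label{prop:cover}
There is an integer $J$, independent of $n$, such that any set of points of $E$ with mutual distances at least $2R$ has at most $J$ elements. Consequently, $E$ is covered by at most $J$ balls $B_{2R}(a)$ with $a\in E$.
\end{Proposition}

It rests on a lower bound for the critical norm near each point of $E$.

\begin{Lemma}\label{lem:mass}
Define $\delta>0$ by $c_1\delta^{q-1}=\frac14$. Then $\|u\|_{L^{\crit}(B_R(a))}\ge\delta$ for every $a\in E$.
\end{Lemma}

\begin{proof}
Suppose that this fails at some $a\in E$. Let $x\in\Omega$ and $B_\rho(x)\subset B_R(a)$. In \eqref{eq:K}, we estimate the integral over $B_\rho(x)$ by Lemma~\ref{lem:hed}, and the remaining integral by \eqref{eq:r}. We get
\begin{equation}\label{eq:step}
|u(x)|\le\frac K4+\frac14\sup_{B_\rho(x)}|u|+c_0\Big(\frac r\rho\Big)^{N-2\alpha}.
\end{equation}

Starting from $x_0=a$, we construct points $x_j\in\Omega$ with
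\[
|u(x_j)|>2^jK,\qquad|x_{j+1}-x_j|<\rho_j .
\]
Assume that $x_0,\dots,x_j$ have been found. Then $B_{\rho_j}(x_j)\subset B_R(a)$. By \eqref{eq:step}, \eqref{eq:rho} and $K\ge1$,
\[
2^jK<\frac K4+\frac14\sup_{B_{\rho_j}(x_j)}|u|+2^{j-2}\le2^{j-1}K+\frac14\sup_{B_{\rho_j}(x_j)}|u| .
\]
So the supremum exceeds $2^{j+1}K$, and we can choose $x_{j+1}$. Now $|u(x_j)|\to\infty$, which is impossible because $u$ is bounded.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:cover}]
The balls of radius $R$ around such points are disjoint. By Lemma~\ref{lem:mass}, their number is at most $(\|u\|_{\crit}/\delta)^{\crit}\le(CM/\delta)^{\crit}$. A maximal set of such points provides the covering.
\end{proof}

\section{Estimates on safe regions}

For $a\in E$ and $\rho>0$, let
\begin{align*}
\cA^1&=\{X\in\Omega\times[0,\infty):\ 2\rho\le|X-(a,0)|\le5\rho\},\\
\cA^2&=\{X\in\Omega\times[0,\infty):\ 3\rho\le|X-(a,0)|\le4\rho\}.
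\end{align*}
Since $r_n\to0$, we may assume that $2\cdot7^JR\le1$.

\begin{Proposition}\label{prop:safe}
For every $a\in E$ there is $\rho\in[2R,\,2\cdot7^JR]$ such that $|v|\le K$ on $\cA^1$ and
\begin{equation}\label{eq:safe}
\int_{\cA^2}y^{1-2\alpha}\big(|\nabla v|^2+\rho^{-2}v^2\big)\,dX\le C\rho^{N-2\alpha}.
\end{equation}
\end{Proposition}

\begin{proof}
Consider the $J+1$ annuli
\[
\{x\in\R^N:\rho\le|x-a|\le6\rho\},\qquad\rho=2\cdot7^jR,\quad j=0,\dots,J.
\]
Their mutual distances are at least $2R$. By Proposition~\ref{prop:cover}, one of them does not meet $E$, and we fix the corresponding $\rho$. Every point of $\cA^1$ is then at distance at least $\rho$ from $E\times\{0\}$. By \eqref{eq:K} and \eqref{eq:rho},
\[
|v|\le\frac K4+c_0\Big(\frac r\rho\Big)^{N-2\alpha}\le K\quad\text{on }\cA^1 .
\]
In particular, $\int_{\cA^1}y^{1-2\alpha}v^2\,dX\le C\rho^{N+2-2\alpha}$.

Take a smooth function $0\le\eta\le1$ supported in $\{2\rho\le|X-(a,0)|\le5\rho\}$, with $\eta=1$ on $\cA^2$ and $|\nabla\eta|\le C/\rho$. Using $w=\eta^2v$ in \eqref{eq:weak}, we find
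\begin{align*}
\int_{\CO}y^{1-2\alpha}|\nabla(\eta v)|^2\,dX
&=\int_{\CO}y^{1-2\alpha}v^2|\nabla\eta|^2\,dX+\kappa\int_\Omega\eta(x,0)^2uf(u)\,dx\\
&\le C\rho^{N-2\alpha}+C\rho^N .
\end{align*}
As $\rho\le1$, this proves \eqref{eq:safe}.
\end{proof}

\section{Compactness and existence of infinitely many solutions}

We need the local Pohozaev identity only as an inequality, and with a smooth cut-off function.

\begin{Lemma}\label{lem:poh}
Let $u$ solve \eqref{eq:f}, with extension $v$. Let $z\in\R^N$ and $0\le\phi\in C_c^\infty(\R^{N+1})$. Assume that $(x-z)\cdot\nu(x)\le0$ for all $(x,y)\in\partial_L\CO\cap\operatorname{supp}\phi$. Put $Z=(x-z,y)$, $\beta=\frac{N-2\alpha}2$ and
\[
V=y^{1-2\alpha}\Big[(Z\cdot\nabla v+\beta v)\nabla v-\tfrac12|\nabla v|^2Z\Big].
\]
Then, with $\phi_0=\phi(\cdot,0)$,
\begin{equation}\label{eq:poh}
\alpha\lambda\int_\Omega\phi_0u^2\,dx\le-\frac1\kappa\int_{\CO}V\cdot\nabla\phi\,dX-\int_\Omega F(u)\,(x-z)\cdot\nabla\phi_0\,dx .
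\end{equation}
\end{Lemma}

\begin{proof}
First let $u$ be any finite linear combination of the $\varphi_k$, not necessarily a solution. Its extension is smooth in $\overline\Omega\times(0,\infty)$. From $\dv(y^{1-2\alpha}\nabla v)=0$ and $\dv(y^{1-2\alpha}Z)=(2\beta+2)y^{1-2\alpha}$, we get $\dv V=0$. On $\partial_L\CO$, $v$ vanishes and $\nabla v$ is normal, so
\[
\phi\,V\cdot(\nu,0)=\tfrac12\phi\,y^{1-2\alpha}|\nabla v|^2\,(x-z)\cdot\nu\le0 .
\]
As $y\to0^+$, the following limits are uniform in $x$:
\[
v\to u,\quad\nabla_xv\to\nabla u,\quad-y^{1-2\alpha}\partial_yv\to\kappa(-\Delta)^\alpha u,\quad y^{2-2\alpha}|\nabla v|^2\to0 .
\]
Integrating $\dv(\phi V)$ over $\Omega\times(\tau,\infty)$ and letting $\tau\to0^+$, we therefore obtain
\begin{equation}\label{eq:lin}
\int_{\CO}V\cdot\nabla\phi\,dX\le\kappa\int_\Omega\phi_0\,\big((x-z)\cdot\nabla u+\beta u\big)\,(-\Delta)^\alpha u\,dx .
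\end{equation}

Now let $u$ be a solution. By Lemma~\ref{lem:reg}(ii), the partial sums $u^{(m)}$ of its expansion converge to $u$ in $H^1_0(\Omega)$, and $(-\Delta)^\alpha u^{(m)}\to f(u)$ in $L^2(\Omega)$. Their extensions converge to $v$ in $H^1_{0,L}(\CO)$, and hence in $L^2(\CO,y^{1-2\alpha}dX)$ by Poincar\'e's inequality in $x$. So \eqref{eq:lin} holds for $u$. Since $F(u)\in H^1_0(\Omega)$, an integration by parts shows that its right side equals
\[
-\kappa\int_\Omega\phi_0\big(NF(u)-\beta uf(u)\big)\,dx-\kappa\int_\Omega F(u)\,(x-z)\cdot\nabla\phi_0\,dx .
\]
We conclude by \eqref{eq:hyp}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:3}]
If the theorem is false, there are solutions $u_n$ as in Proposition~\ref{prop:K} with $\|u_n\|_\infty\to\infty$. Along the subsequence given there, $r_n\to0$, and $r_n>0$ for large $n$. We fix a large $n$ and use the notation of Sections 3 and 4.

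Let $a\in E$, and take $\rho$ from Proposition~\ref{prop:safe}. If $B_{4\rho}(a)$ does not meet $\partial\Omega$, put $z=a$. Otherwise, pick $b\in\partial\Omega\cap B_{4\rho}(a)$ and put $z=b+\rho\,\nu(b)$. Since $\partial\Omega$ is smooth, for $x\in\partial\Omega\cap B_{4\rho}(a)$ we have
\[
(x-z)\cdot\nu(x)=(x-b)\cdot\nu(x)-\rho\,\nu(b)\cdot\nu(x)=-\rho+O(\rho^2),
\]
which is negative when $n$ is large. In both cases $|z-a|\le5\rho$.

Apply Lemma~\ref{lem:poh} with $0\le\phi\in C_c^\infty(\cB_{4\rho}(a))$ such that $\phi=1$ on $\cB_{3\rho}(a)$ and $|\nabla\phi|\le C/\rho$. The right side of \eqref{eq:poh} involves only points of $\cA^2$, where $|Z|\le9\rho$ and $|v|\le K$. Hence, by \eqref{eq:safe} and $2R\le\rho\le Cr$,
\[
\int_{B_{2R}(a)}u^2\,dx\le C\int_{\cA^2}y^{1-2\alpha}\big(|\nabla v|^2+\rho^{-2}v^2\big)\,dX+C\rho^N\le Cr^{N-2\alpha}.
\]
Summing over the balls of Proposition~\ref{prop:cover}, we get
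\[
\int_Eu^2\,dx\le Cr^{N-2\alpha},\qquad|E|\le Cr^N .
\]
Since $q<2$, the definition of $r$ and H\"older's inequality give
\begin{equation}\label{eq:end}
r^{N-2\alpha}=\int_E|u|^q\,dx\le\Big(\int_Eu^2\,dx\Big)^{\frac q2}|E|^{1-\frac q2}\le Cr^{N-\alpha q}.
\end{equation}
Thus $1\le Cr_n^{\alpha(2-q)}$ for all large $n$. This contradicts $r_n\to0$.
\end{proof}

\begin{Remark}
The assumption $N>6\alpha$ was used only in \eqref{eq:end}. If $t^2$ in \eqref{eq:hyp} is replaced by $|t|^\ell$ with $\ell>\crit-1$, then the right side of \eqref{eq:end} becomes $Cr^{N-2\alpha q/\ell}$, and Theorem~\ref{thm:3} holds for every $N>2\alpha$.
\end{Remark}

\begin{proof}[Proof of Theorem~\ref{thm:1}]
Let $p_n=\crit-\varepsilon_n$ and $f_n(t)=|t|^{p_n-2}t+\lambda t$, with primitive $F_n$. Then $|f_n(t)|\le(1+\lambda)(1+|t|^q)$, and
\[
NF_n(t)-\frac{N-2\alpha}2\,tf_n(t)=\Big(\frac N{p_n}-\frac N{\crit}\Big)|t|^{p_n}+\alpha\lambda t^2\ge\alpha\lambda t^2 .
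\]
By Theorem~\ref{thm:3}, $u_n$ and $f_n(u_n)$ are bounded in $L^\infty(\Omega)$. Along a subsequence which converges in $L^1(\Omega)$,
\[
\|u_n-u_m\|_H^2=\int_\Omega\big(f_n(u_n)-f_m(u_m)\big)(u_n-u_m)\,dx\le C\|u_n-u_m\|_1\to0 .
\]

If $v_n$ solves \eqref{eq:ext}, it is the extension of its trace $u_n$. By \eqref{eq:weak}, $u_n$ solves \eqref{eq:f} with the nonlinearity $f_n/\kappa$, which satisfies \eqref{eq:hyp} with $\lambda/\kappa$ in place of $\lambda$. So the same argument applies, and $\|v_n-v_m\|^2_{H^1_{0,L}(\CO)}=\kappa\|u_n-u_m\|_H^2\to0$.
\end{proof}

For Theorem~\ref{thm:2} we use the following result of Bartolo, Benci and Fortunato \cite[Theorem 2.4]{BBF}. Let $I\in C^1(H,\R)$ be even, with $I(0)=0$, and let $I$ satisfy the Palais--Smale condition. Let $H^+$ and $H^-$ be closed subspaces with $\operatorname{codim}H^+<\dim H^-<\infty$. Suppose that, for some $b>c>0$ and $\sigma>0$,
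\[
I\ge c\ \text{ on }\{u\in H^+:\|u\|_H=\sigma\},\qquad I<b\ \text{ on }H^- .
\]
Then $I$ has at least $\dim H^--\operatorname{codim}H^+$ distinct pairs of critical points with critical values in $[c,b]$.

\begin{proof}[Proof of Theorem~\ref{thm:2}]
Fix $p\in(2,\crit)$. For $T\ge1$, let
\[
g_T(t)=\min\{|t|,T\}^{\crit-p}|t|^{p-2}t,\qquad G_T(t)=\int_0^tg_T .
\]
For $t>0$, the quotient $g_T(t)/t^{p-1}$ is nondecreasing and $g_T(t)/t^q$ is nonincreasing. Hence
\[
pG_T(t)\le tg_T(t)\le\crit G_T(t).
\]
As $|g_T(t)|\le|t|^q$, the function $\lambda t+g_T(t)$ satisfies \eqref{eq:hyp} with $\Lambda=1+\lambda$. Consider
\[
I_T(u)=\frac12\|u\|_H^2-\frac\lambda2\int_\Omega u^2\,dx-\int_\Omega G_T(u)\,dx .
\]
We have $G_T(t)\ge G_1(t)\ge|t|^p/p-1$ and
\[
I_T(u)-\frac12\langle I_T'(u),u\rangle\ge\Big(\frac p2-1\Big)\int_\Omega G_T(u)\,dx .
\]
Since $t^2\le C(1+G_T(t))$, it follows that
\begin{equation}\label{eq:PS}
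\|u\|_H^2\le C\big(1+|I_T(u)|+|\langle I_T'(u),u\rangle|\big),
\end{equation}
with $C$ independent of $T$. Thus Palais--Smale sequences are bounded. Since $g_T$ has subcritical growth, $I_T$ satisfies the Palais--Smale condition.

Fix $k$ with $\lambda_{k+1}^\alpha>\lambda$, and let $m\ge1$. Let $H^+$ be the closed span of $\{\varphi_j:j>k\}$, and let $H^-$ be the span of $\varphi_1,\dots,\varphi_{k+m}$. On $H^+$ we have $I_T(u)\ge C^{-1}\|u\|_H^2-C\|u\|_H^{\crit}$. On $H^-$ we have $I_T\le I_1<b_m$ for some $b_m$ independent of $T$. Therefore $I_T$ has $m$ distinct pairs of critical points with $0<I_T\le b_m$.

By \eqref{eq:PS} and Theorem~\ref{thm:3}, these satisfy $\|u\|_\infty\le C_m$, with $C_m$ independent of $T$. If we take $T>C_m$, they solve \eqref{eq:main} with $\varepsilon=0$. Since $m$ is arbitrary, the theorem follows.
\end{proof}

\appendix
\section{Regularity of solutions}

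Part (i) of Lemma~\ref{lem:reg} is a Brezis--Kato estimate \cite{BK}. We prove it by the usual contraction argument for integral equations; see \cite{CL}.

\begin{proof}[Proof of Lemma~\ref{lem:reg}]
(i) Fix $\tau>\max\{\crit,\,qN/(2\alpha)\}$. For $\ell>0$, put $a=w^{q-1}\chi_{\{w>\ell\}}$ and $Sh=\cP(ah)$. By the Hardy--Littlewood--Sobolev and H\"older inequalities, $S$ has norm at most $C\|a\|_{N/(2\alpha)}$ on both $L^{\crit}(\Omega)$ and $L^\tau(\Omega)$. Since $(q-1)N/(2\alpha)=\crit$, we can choose $\ell$ so large that both norms are at most $\frac12$.

We have $w\le b+Sw$ for some constant $b$, and $S$ preserves order. Iterating, and using $S^jw\to0$ in $L^{\crit}(\Omega)$, we get
\[
w\le\sum_{j\ge0}S^jb\in L^\tau(\Omega).
\]
As $\tau/q>N/(2\alpha)$, H\"older's inequality shows that $\cP(1+w^q)$ is bounded. So $w$ is bounded.

(ii) By Lemma~\ref{lem:pot} and (i), $u$ is bounded. For $w\in L^2(\Omega)$ and $t>0$, let $Q_t(w)=\sum_k(1-e^{-t\lambda_k})w_k^2$. In terms of the heat kernel,
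\begin{align*}
Q_t(w)={}&\frac12\int_\Omega\!\int_\Omega\Theta_t(x,\xi)\big(w(x)-w(\xi)\big)^2\,d\xi\,dx\\
&+\int_\Omega w(x)^2\Big(1-\int_\Omega\Theta_t(x,\xi)\,d\xi\Big)dx ,
\end{align*}
and both weights are nonnegative by \eqref{eq:heat}. Let $L$ be the Lipschitz constant of $f$ on $[-\|u\|_\infty,\|u\|_\infty]$. Since $f(0)=0$, we obtain $Q_t(f(u))\le L^2Q_t(u)$. The Fourier coefficients of $f(u)$ are $\lambda_k^\alpha u_k$, so
\[
\sum_k\big(\lambda_k^{2\alpha}-L^2\big)\frac{1-e^{-t\lambda_k}}t\,u_k^2\le0 .
\]
We have $\lambda_k^{2\alpha}-L^2\ge1$ for all but finitely many $k$. Letting $t\to0^+$, Fatou's lemma gives $\sum_k\lambda_ku_k^2<\infty$, that is, $u\in H^1_0(\Omega)$.
\end{proof}

\end{document}
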